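# One travelling Gaussian: a short proof of the spreading theorem for the doubly nonlocal Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelshtein, Kondratiev and Tkachov proved that solutions of the anisotropic doubly nonlocal Fisher–KPP equation converge to the stable state inside a linearly expanding convex set. We prove this by a single comparison with a Gaussian of fixed width. The proof is self-contained and needs fewer hypotheses. We also give short proofs of their results on the existence, minimal speed, decay and uniqueness of travelling waves.

## 1. Results and earlier work

Let $a^\pm$ be probability densities on $\mathbb R^d$, not necessarily symmetric, and let $\varkappa^\pm,m>0$. The paper [1] studies

$$u_t=\varkappa^+a^+*u-mu-\varkappa^-u\,(a^-*u)$$

under the standing assumptions $\varkappa^+>m$ and $\varkappa^+a^+\ge(\varkappa^+-m)a^-$. The stable state is $\theta=(\varkappa^+-m)/\varkappa^-$.

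Put $\kappa=\varkappa^+$, $\beta=\kappa-m$, $K=\kappa a^+$ and $A=\beta a^-$, and replace $u$ by $u/\theta$. The stable state becomes $1$, and the equation and assumptions become

$$u_t=F(u):=K*u-mu-u\,(A*u),\qquad 0\le A\le K,\quad \int A=\beta>0,\quad \int K=\kappa=m+\beta. \tag{1}$$

For $p\in\mathbb R^d$ and unit vectors $\xi$, define

$$\Lambda(p)=\int K(y)e^{p\cdot y}\,dy-m\in(-m,\infty],\qquad c_*(\xi)=\inf_{\lambda>0}\frac{\Lambda(\lambda\xi)}{\lambda},$$

$$\Upsilon=\{v: v\cdot\xi\le c_*(\xi)\text{ for all }\xi\}=\{v: p\cdot v\le\Lambda(p)\text{ for all }p\}.$$

**Theorem 1.** Assume that

$$K\ge\rho>0\quad\text{a.e. on some ball }B_\delta(0). \tag{P}$$

Let $u$ solve (1) with a Borel initial value $u_0:\mathbb R^d\to[0,1]$ that is not a.e. zero.

**(a)** For every compact $C\subset\operatorname{int}\Upsilon$,
$$\lim_{t\to\infty}\ \inf_{x\in tC}u(x,t)=1.$$

**(b)** Suppose that $\int K(y)e^{\mu|y|}dy<\infty$ for some $\mu>0$, and that $u_0(x)e^{\lambda|x|}$ is bounded for each $\lambda>0$. Then for every open $O\supset\Upsilon$ there are $M,\nu>0$ such that $\sup_{x\notin tO}u(x,t)\le Me^{-\nu t}$ for all $t>0$.

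Part (a) is the result that [1] calls its main theorem (Theorem 5.10). It also contains Corollary 5.11 of [1], and the infinite-speed Theorem 5.21, which is the case $\Upsilon=\mathbb R^d$. Part (b) is the companion Theorem 5.9, with the decay hypothesis as described in the introduction of [1]. In [1] the set $\Upsilon$ is first defined through Weinberger's recursion. Section 3 checks directly that this gives the same set.

### Known proofs

The proof of (a) in [1] has five stages:

1. It identifies the speeds, using Yagisita's existence theory for waves [6] and a Laplace-transform analysis of their profiles.
2. It applies Weinberger's abstract spreading theorem [5], which concerns discrete time and data bounded below on a large ball.
3. It passes from discrete to continuous time.
4. It constructs a small, widening Gaussian subsolution with one particular drift, in order to produce that large ball.
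5. It places this subsolution below $u$ using nonlocal heat kernel estimates [7].

The published version [2] removes the exponential moment from (a). It still uses Weinberger's scheme, together with a separately proved hair-trigger theorem [4]. It assumes that $K$ is bounded, that $K$ has a first moment, and that $K-A$ satisfies (P).

For proportional kernels there is a proof by viscosity solutions [8]. For local nonlinearities there are one-dimensional proofs using specially constructed subsolutions [9, 10], and a recent geometric treatment in $\mathbb R^d$ for bounded, exponentially integrable kernels [11].

### What is new

Lemma 3 below shows that a sufficiently wide Gaussian of *fixed* width is a subsolution of the *nonlinear* equation, at *any* velocity in $\operatorname{int}\Upsilon$, while its height grows to *any* level below $1$. To my knowledge this observation is new. The idea of putting some Gaussian below the solution is taken from [1].

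One comparison then proves (a). The argument uses no travelling waves, abstract spreading theorem, hair-trigger theorem or heat kernel estimate. It also needs no separate step to pass from a positive lower bound to convergence to $1$. Boundedness and moment conditions on $K$ are not required, and (P) is imposed on $K$ rather than on $K-A$. The whole proof of Theorem 1, including the comparison principle, is Section 2.

### Travelling waves

Sections 3 and 4 recover the main wave results of [1]. They are not used in the proof of Theorem 1.

A *profile of speed $c$* in the direction $\xi$ is a nonincreasing function $\psi$ with $\psi(-\infty)=1$ and $\psi(+\infty)=0$ such that $\psi(x\cdot\xi-ct)$ solves (1).

**Theorem 2.** Fix $\xi$ with $c_*(\xi)<\infty$. Condition (P) is not assumed.

**(a)** A profile of speed $c$ exists if and only if $c\ge c_*(\xi)$.

**(b)** Let $c\ge c_*(\xi)$, and let $\lambda$ be the least positive root of $\Lambda(\lambda\xi)=c\lambda$. Then
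$$\int (y\cdot\xi)K(y)e^{\lambda y\cdot\xi}dy\le c.$$
Put $j=1$ if this inequality is strict. Otherwise put $j=2$ and assume, as in [1], that $\int (y\cdot\xi)^2K(y)e^{\lambda y\cdot\xi}dy<\infty$. Then the profile is unique up to translation, and for some $a>0$,
$$\psi(s)\sim a\,s^{j-1}e^{-\lambda s}\qquad(s\to+\infty).$$

Compare Theorems 4.9, 4.23, 4.33 and Proposition 4.31 of [1]. Part (b) includes $c=0$, which the uniqueness theorems of [1, 3] exclude.

## 2. Proof of Theorem 1

### Comparison

Put $N(f)=F(f)+\kappa f=K*f+f(\beta-A*f)$. For Borel functions $f,g$ with values in $[0,1]$,

$$N(f)-N(g)=(K-A)*(f-g)+(1-f)\,A*(f-g)+(\beta-A*g)(f-g). \tag{2}$$

All kernels and coefficients on the right are nonnegative. Hence $N$ preserves order, and
$$N(f)-N(g)\le(\kappa+\beta)\sup(f-g)_+.$$
Also $K*f\le N(f)\le N(1)=\kappa$. Therefore Picard iteration for

$$u(t)=e^{-\kappa t}u_0+\int_0^te^{-\kappa(t-s)}N(u(s))\,ds \tag{3}$$

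stays in $[0,1]$ and converges to the solution of (1), defined at every point.

A *subsolution* is a Borel function $w:\mathbb R^d\times[t_0,\infty)\to[0,1]$, locally Lipschitz in $t$, with $w_t\le F(w)$ for every $x$ and a.e. $t$. A *supersolution* satisfies the reverse inequality.

**Lemma 1.** A subsolution that lies below a supersolution at time $t_0$ does so at all later times.

*Proof.* Integrate both inequalities as in (3) and subtract. By induction on $n\ge0$, the subsolution exceeds the supersolution by at most $((\kappa+\beta)(t-t_0))^n/n!$. Let $n\to\infty$. ∎

### The solution lies above a Gaussian

**Lemma 2.** For every $\varepsilon>0$, we have $\inf_x e^{\varepsilon|x|^2}u(x,1)>0$.

*Proof.* The function $K*u_0$ is continuous, nonnegative and not identically zero. So $K*u_0\ge\eta>0$ on some ball $B_r(x_0)$ with $r\le\delta/3$.

If $n\ge1$ and $x\in B_{(n+1)r}(x_0)$, then $B_{nr}(x_0)\cap B_{3r}(x)$ contains a ball of radius $r$. By (P) and induction,
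$$K^{*n}*u_0\ge\eta b^{n-1}\quad\text{on }B_{nr}(x_0),\qquad b=\rho|B_r|.$$

Iterating (3) with $N(u)\ge K*u$ gives $u(t)\ge e^{-\kappa t}t^nK^{*n}*u_0/n!$ for every $n$. Thus
$$u(x,1)\ge e^{-\kappa}\eta\, b^{n-1}/n!,\qquad n=\lfloor|x-x_0|/r\rfloor+1.$$
The lemma follows because $\log(n!/b^{n-1})=o(n^2)$. ∎

This is the only use of (P) in the proof of Theorem 1.

### The Gaussian is a subsolution

**Lemma 3.** Let $C\subset\operatorname{int}\Upsilon$ be compact and let $0<q<1$. There are $\varepsilon,\gamma>0$ such that $G(z)=e^{-\varepsilon|z|^2}$ satisfies

$$\gamma G-v\cdot\nabla G\le K*G-mG-qG\,(A*G)\quad\text{on }\mathbb R^d,\text{ for all }v\in C. \tag{4}$$

*Proof.* Put $p=2\varepsilon z$. Then
$$-\nabla G(z)=p\,G(z),\qquad G(z-y)=G(z)\,e^{p\cdot y-\varepsilon|y|^2}.$$
After division by $G(z)$, inequality (4) becomes

$$\gamma+q\,(A*G)(z)\le H_\varepsilon(p,v):=\int K(y)e^{p\cdot y-\varepsilon|y|^2}dy-m-p\cdot v. \tag{5}$$

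The functions $H_\varepsilon$ are finite, continuous, and convex in $p$. As $\varepsilon\downarrow0$ they increase to $H(p,v)=\Lambda(p)-p\cdot v$.

*The right side of (5).* Choose $r_0>0$ so that the closed $r_0$-neighbourhood of $C$ lies in $\Upsilon$. For $v\in C$ and $p\neq0$, the inclusion $v+r_0p/|p|\in\Upsilon$ gives $H(p,v)\ge r_0|p|$. Also $H(0,v)=\beta$. So for fixed $L>\beta/r_0$ and all $v\in C$,

$$H>0\ \text{ for }|p|\le L,\qquad H>\beta\ \text{ for }|p|=L,\qquad H>q\beta\ \text{ for }p=0.$$

These are strict inequalities on compact sets, and the sets $\{H_\varepsilon>\text{const}\}$ are open and increase as $\varepsilon\downarrow0$. Hence all three inequalities hold for some $H_{\varepsilon_0}$. Since $H_{\varepsilon_0}(0,v)\le\beta$, convexity gives $H_{\varepsilon_0}>\beta$ for all $|p|\ge L$.

By continuity and compactness, there are therefore $\gamma,r>0$ such that, for all $v\in C$,

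$$H_\varepsilon(p,v)\ge2\gamma\ \text{ for all }p,\qquad H_\varepsilon(p,v)\ge\gamma+q\beta\ \text{ for }|p|\le r. \tag{6}$$

This holds for $\varepsilon=\varepsilon_0$, and so for every $\varepsilon\le\varepsilon_0$, with the same $\gamma$ and $r$.

*The left side of (5).* If $|p|\le r$, then (5) follows from (6) and $A*G\le\beta$. If $|p|>r$, then $|z|>r/(2\varepsilon)$, and so
$$(A*G)(z)\le\beta e^{-r^2/(16\varepsilon)}+\int_{|y|>r/(4\varepsilon)}A(y)\,dy.$$
For small $\varepsilon$ this is at most $\gamma$, and (5) again follows from (6). ∎

### Proof of Theorem 1(a)

Fix $q\in(0,1)$ and take $G,\gamma$ from Lemma 3. Since $|x-v|^2\ge|x|^2/2-|v|^2$, Lemma 2 gives $\sigma>0$ such that
$$\sigma G(x-v)\le u(x,1)\qquad\text{for all }x\in\mathbb R^d,\ v\in C.$$

Let $g(t)=\min\{q,\sigma e^{\gamma(t-1)}\}$. Since $g'\le\gamma g$ and $g\le q$, inequality (4) shows that $g(t)G(x-vt)$ is a subsolution for $t\ge1$. By Lemma 1 it stays below $u$. Taking $x=vt$ gives
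$$u(vt,t)\ge g(t)\qquad\text{for all }v\in C,\ t\ge1.$$
Now $g(t)=q$ for large $t$, and $q<1$ was arbitrary. ∎

### Proof of Theorem 1(b)

If $\Lambda(p)<\infty$, then $E=Me^{\Lambda(p)t-p\cdot x}$ solves $E_t=K*E-mE$. It follows that $w=\min\{1,E\}$ is a supersolution. Indeed, $F(w)\le K*E-mE$ where $E<1$, and $F(w)=N(w)-\kappa\le0$ where $w=1$. By Lemma 1,

$$u(x,t)\le M_p\,e^{\Lambda(p)t-p\cdot x},\qquad M_p=\sup_x u_0(x)e^{p\cdot x}. \tag{7}$$

Consider the closed sets $\{v\notin O: p\cdot v\le\Lambda(p)+\nu\}$, where $\Lambda(p)<\infty$ and $\nu>0$. Their intersection is empty. Those with $p=\pm\mu e_1,\dots,\pm\mu e_d$ and $\nu=1$ already have compact intersection. So finitely many of the sets have empty intersection.

Thus there are $p_1,\dots,p_k$ and $\nu>0$ such that $\max_i(p_i\cdot v-\Lambda(p_i))>\nu$ for all $v\notin O$. Apply (7) at $x=vt$. ∎

**Remark.** The equation in [2] also allows local competition: $A=b\delta_0+A_1$, where $\delta_0$ is the Dirac mass, $b\ge0$ and $0\le A_1\le K$. The same proof covers it. Replace $(K,m)$ by $(K+b\delta_0,m+b)$, which changes neither the equation nor $\Lambda$, and discard the atom in Lemma 2.

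## 3. Weinberger's speed and the minimal wave speed

Fix $\xi$ with $c_*:=c_*(\xi)<\infty$. For functions of $s=x\cdot\xi$, equation (1) is the same equation in one dimension, with $K$ and $A$ replaced by their marginals. Condition (P), when assumed, passes to the marginal. So from now on $d=1$ and $\xi=1$, and $\Upsilon$ refers to this one-dimensional equation.

The function $\Lambda(\lambda)/\lambda$ is lower semicontinuous and tends to $+\infty$ as $\lambda\downarrow0$. If $K$ has mass on $(0,\infty)$, it also tends to $+\infty$ as $\lambda\to\infty$. Otherwise $\Lambda(\lambda)\to-m$, so the quotient tends to $0$ through negative values and $c_*<0$. In both cases the infimum $c_*$ is attained at some $\lambda_*>0$.

For $p<0$, convexity gives $\Lambda(p)\ge\beta+p(c_*-\beta/\lambda_*)$. Therefore
$$I:=(c_*-\beta/\lambda_*,\,c_*)\subset\operatorname{int}\Upsilon.$$
Write $E_*(s)=\min\{1,e^{-\lambda_*s}\}$.

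### Agreement with the definition in [1]

Assume (P), and let $Q$ be the time-one map of (1). Take a continuous nonincreasing $\varphi$ with $\varphi=0$ on $[0,\infty)$ and $0<\varphi(-\infty)<1$. The functions
$$f_0=\varphi,\qquad f_{n+1}=\max\{\varphi,(Qf_n)(\cdot+c)\}$$
increase to a limit $f$. The speed used in [1] to define the front is $\sup\{c:f(+\infty)=1\}$.

If $c\ge c_*$, then (7) and induction give $f_n\le E_*$, so $f(+\infty)=0$. If $c\in I$, then Theorem 1(a) gives $f_n(s)\ge(Q^n\varphi)(s+nc)\to1$ for every $s$. Hence this speed equals $c_*$, and the set in Theorem 1 is exactly the set of [1].

### Proof of Theorem 2(a)

By (3), the function $\psi(s-ct)$ is a solution exactly when

$$\psi=T\psi,\qquad (T\psi)(s):=\int_0^\infty e^{-\kappa t}N(\psi)(s+ct)\,dt. \tag{8}$$

A monotone function satisfying (8) a.e. is continuous and satisfies it everywhere. Indeed, $T\psi$ is continuous if $c\ne0$, while for $c=0$ the equation reads $\psi=(K*\psi)/(m+A*\psi)$.

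The map $T$ preserves order and commutes with translations, so it preserves monotonicity. It is continuous under pointwise convergence of $[0,1]$-valued functions. On constants, $T\ell=\ell+\beta\ell(1-\ell)/\kappa$.

*Existence.* We follow the method of [12, 6]. Let $c\ge c_*$. Since $N(f)\le K*f+\beta f$,
$$TE_*(s)\le\frac{\kappa+\Lambda(\lambda_*)}{\kappa+c\lambda_*}\,e^{-\lambda_*s}\le e^{-\lambda_*s},$$
where $\kappa+c\lambda_*\ge\kappa+\Lambda(\lambda_*)>0$. Thus $TE_*\le E_*$.

For each $n\ge1$, the iterates of $f\mapsto\max\{Tf,E_*/n\}$ starting at $E_*$ decrease to a nonincreasing fixed point $\psi_n\le E_*$. Its limit $\ell$ at $-\infty$ satisfies $\ell\ge1/n$ and $\ell\ge T\ell$, so $\ell=1$.

Translate $\psi_n$ so that it is at least $1/2$ on $(-\infty,0)$ and at most $1/2$ on $(0,\infty)$. We still have $|\psi_n-T\psi_n|\le1/n$. By Helly's selection theorem, a subsequence converges pointwise to a nonincreasing solution $\psi$ of (8). Its limits at $\pm\infty$ are fixed by $T$, and $\psi(-\infty)\ge1/2\ge\psi(+\infty)$. So they are $1$ and $0$.

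*Nonexistence.* Suppose that $\psi$ is a profile of speed $c<c_*$. By (8),
$$\psi(s)\ge\int_0^\infty\!\!\int e^{-\kappa t}K(y)\,\psi(s-(y-ct))\,dy\,dt.$$
The set $\{y-ct>0\}$ has positive weight in this integral. If $K$ has mass on $(0,\infty)$, take $t$ small. Otherwise $c<c_*<0$, and we take $t$ large.

Hence $\psi(s)\ge\eta\,\psi(s-s_0)$ for some $\eta,s_0>0$ and all $s$, so $\psi$ decays at most exponentially. The solution $\psi(s-ct)$ therefore satisfies the conclusion of Lemma 2, and the proof of Theorem 1(a) applies to it. For $v\in I$ with $v>c$ we get $\psi((v-c)t)\to1$, contradicting $\psi(+\infty)=0$. ∎

## 4. Decay and uniqueness: proof of Theorem 2(b)

The use of Laplace transforms here goes back to [13, 14]. We replace the Ikehara-type theorem of [1] by Wiener's lemma, and its sliding argument by one inequality.

Write $\hat f(z)=\int f(s)e^{zs}ds$ and $\tilde f(\zeta)=\hat f(-\zeta)$. We use two classical facts.

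* **Landau's theorem** [15, Theorem II.5b]. If $f\ge0$ is bounded and $\alpha=\sup\{z>0:\hat f(z)<\infty\}$ lies in $(0,\infty)$, then $\hat f$ has no analytic continuation to a neighbourhood of $\alpha$.
* **Wiener's lemma** [16]. If $b\ne0$, $k\in L^1(\mathbb R)$, and $b+\tilde k$ has no zero on $i\mathbb R$, then $1/(b+\tilde k)=1/b+\tilde k_1$ on $i\mathbb R$ for some $k_1\in L^1(\mathbb R)$.

Put $\Delta(z)=\Lambda(z)-cz$. This function is continuous and convex on $[0,\lambda_*]$, with $\Delta(0)=\beta$ and $\Delta(\lambda_*)\le0$. So it has a least positive zero $\lambda$.

Let $K_\lambda(y)=K(y)e^{\lambda y}$. The left derivative of $\Delta$ at $\lambda$ is at most $0$, and by monotone convergence it equals $\int yK_\lambda-c$. This proves the first assertion of (b). Together with the hypothesis for $j=2$, it gives $\int|y|^jK_\lambda<\infty$. Note also that $\kappa+cz>0$ on $[0,\lambda]$, since this holds at both endpoints.

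Let $\psi$ be any profile of speed $c$, and put $R=\psi\,(A*\psi)$.

**Step 1: $\psi$ decays exponentially.** Let $\chi=\mathbf 1_{(-\infty,L]}$, and suppose that $\ell:=\psi(s+L)\le1/2$. Then $\psi(s+\cdot)\ge\ell\chi$, and (8) gives
$$\psi(s)\ge\psi(s+L)\int_0^\infty e^{-\kappa t}\Big(K*\chi+\frac\beta2\chi\Big)(ct)\,dt.$$
As $L\to\infty$, the integral tends to $1+\beta/(2\kappa)$. Fix $L>0$ for which it exceeds $1$, and iterate. This shows that
$$\alpha:=\sup\{z>0:\hat\psi(z)<\infty\}>0.$$

**Step 2: $\alpha\ge\lambda$.** Put $\alpha'=\min\{\alpha,\lambda\}$. For $0<z<\alpha'$, monotonicity gives $\psi(s)\le z\hat\psi(z)e^{-zs}$. Since $A\le K$, it follows that $R(s)=O(e^{-2zs})$. As $R$ is bounded, $\hat R$ converges and is analytic for $0<\operatorname{Re}z<2\alpha'$.

Transforming (8), with $N(\psi)=K*\psi+\beta\psi-R$, gives
$$\Delta(z)\hat\psi(z)=\hat R(z),\qquad0<\operatorname{Re}z<\alpha'. \tag{9}$$
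If $\alpha<\lambda$, then $\hat R/\Delta$ continues $\hat\psi$ analytically across $\alpha$, contradicting Landau's theorem. Hence $\alpha'=\lambda$.

**Step 3: the exact decay.** For $0\le i\le j$ and $0\le\operatorname{Re}\zeta\le\lambda/2$, put $D_i(\zeta)=\Delta(\lambda-\zeta)/\zeta^i$. Since $\Delta(\lambda)=0$, Taylor's formula gives

$$D_0=c\zeta+\int K_\lambda(y)(e^{-\zeta y}-1)\,dy,\qquad D_1=c-\int K_\lambda(y)\int_0^ye^{-\zeta x}dx\,dy,$$

$$D_2=\int K_\lambda(y)\int_0^y(y-x)e^{-\zeta x}dx\,dy\quad\text{if }j=2.$$

These formulas also define $D_i(0)$, and $D_j(0)>0$.

Let $W=(1+\zeta)^nD_j$, where $n=j-1$ if $c\ne0$ and $n=j$ if $c=0$. Expand the power, use $\zeta D_i=D_{i-1}$, and apply Fubini's theorem. This gives
$$W=b+\tilde k,\qquad\int|k(x)|(1+e^{-\lambda x/2})\,dx<\infty,$$
with $b=c$ if $c\ne0$, and $b=-m$ if $c=0$.

The function $W$ has no zero on $i\mathbb R$. Indeed, $W(0)>0$, and for real $\tau\ne0$,
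$$\operatorname{Re}D_0(i\tau)=\int K_\lambda(y)(\cos\tau y-1)\,dy<0.$$
By the Riemann–Lebesgue lemma, $\inf_\tau|W(i\tau)|>0$. Moreover $W(\sigma+i\tau)\to W(i\tau)$ uniformly in $\tau$ as $\sigma\downarrow0$.

Let $h(s)=e^{\lambda s}\psi(s)$. Take a smooth probability density $\phi$ supported in $[-\epsilon,\epsilon]$, and put $f=(\phi*h)^{(j)}$. By (9), for small $\operatorname{Re}\zeta>0$,
$$\tilde f(\zeta)=\Phi(\zeta):=\frac{(1+\zeta)^n\tilde\phi(\zeta)\,\hat R(\lambda-\zeta)}{W(\zeta)}.$$

Apply Fourier inversion on $\operatorname{Re}\zeta=\sigma$ and let $\sigma\downarrow0$. The rapid decay of $\tilde\phi$ justifies the limit, and
$$f(s)=\frac1{2\pi}\int\Phi(i\tau)e^{i\tau s}d\tau.$$
On $i\mathbb R$, the numerator of $\Phi$ is the transform of the integrable function $((1+\partial)^n\phi)*(e^{\lambda\,\cdot}R)$. By Wiener's lemma, $\Phi$ is also the transform of an integrable function. Hence $f\in L^1$ and
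$$\int f=\Phi(0)=\frac{\hat R(\lambda)}{D_j(0)}=:a>0.$$
The constant $a$ does not depend on $\phi$.

Since $h(-\infty)=0$, integration gives $(\phi*h)(s)\sim as^{j-1}$ as $s\to+\infty$. Monotonicity of $\psi$ gives
$$e^{-2\lambda\epsilon}(\phi*h)(s+\epsilon)\le h(s)\le e^{2\lambda\epsilon}(\phi*h)(s-\epsilon).$$
As $\epsilon>0$ is arbitrary, $h(s)\sim as^{j-1}$. In particular $\psi>0$ everywhere.

**Step 4: uniqueness.** Translate two profiles $\psi_1,\psi_2$ so that they have the same constant $a$. Then $w=|\psi_1-\psi_2|$ satisfies $w(s)=o(s^{j-1}e^{-\lambda s})$ as $s\to+\infty$. Put $S=w\,(A*\psi_2)\ge0$. By (2),
$$|N(\psi_1)-N(\psi_2)|\le K*w+\beta w-S.$$
Insert this in (8) and transform at a real $z\in(0,\lambda)$. The result is
$$\hat S(z)\le\Delta(z)\,\hat w(z).$$

As $z\uparrow\lambda$, we have $\Delta(z)=O((\lambda-z)^j)$ and $\hat w(z)=o((\lambda-z)^{-j})$. So the right side tends to $0$, and Fatou's lemma gives $S=0$ a.e. Since $A*\psi_2>0$ and $w$ is continuous, $w=0$. ∎
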